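\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}[1]{\mathbb{C}\mathrm{P}^{#1}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Knotting algebraic curves along a figure-eight torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Finashin's theorem that a non-singular plane
curve of degree $d\ge5$ has infinitely many knottings in $\CP2$ with
complement group $\Z/d$ and with pairwise non-diffeomorphic $d$-fold
branched coverings. The proof also works for $d=4$.

The knotting is a surgery on an explicit torus in $\C^2$. One disc
controls the fundamental group, and one beta integral shows that the
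lifts of the torus are essential. The same torus serves for curves
which degenerate to a curve with an $X_9$-singularity.
\end{abstract}

\maketitle

\section{Introduction}

\begin{thm}\label{plane}
Let $d\ge4$. The class $d\in H_2(\CP2)=\Z$ is represented by an infinite
sequence of smooth closed connected oriented surfaces $F_n$ of genus
$\frac12(d-1)(d-2)$, with $\pi_1(\CP2\sm F_n)\cong\Z/d$, whose $d$-fold
cyclic branched coverings have pairwise different Seiberg--Witten
invariants. No two of these coverings are diffeomorphic, and no two of
the pairs $(\CP2,F_n)$ are diffeomorphic.
\end{thm}

For $d\ge5$ this is the main theorem of Finashin \cite{F}; see
\cite{F0} for even $d$. We have not seen the case $d=4$ elsewhere.
Kim \cite{K} later obtained non-diffeomorphic pairs for all $d\ge3$ by
twist rim surgery and relative Seiberg--Witten invariants. That method
does not give the assertion about the coverings. Indeed, it is used in
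\cite{FSS} to change a branch locus while keeping the covering the same.

\subsection{The idea of the proof}
As in \cite{F}, we perform a Fintushel--Stern knot surgery on a torus in
the complement of an algebraic curve, without changing $\CP2$. One must
show that the group of the complement survives and that the lifts of the
torus are homologically essential. In \cite{F} both facts come from the
fundamental group of the complement of a real curve together with an
annulus between two of its ovals. That group is found from a cell
description of the complement of the curve and $\R\mathrm P^2$.

We avoid this computation. We glue in the knot exterior with one twist.
A disc in a coordinate axis then makes the meridian of the knot central,
so the knot group collapses, whatever the group of the complement may be.
The lifts of the torus are essential because a holomorphic $2$-form has a
non-zero integral over them. Neither argument requires a non-singular
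curve, and both are stable under perturbation. So for every degree it is
enough to look at the pair of conics $uv=\pm1$.

Our torus is a version of the one in Finashin's annulus rim surgery.
The effect of a single twist on the knot group goes back to Zeeman
\cite{Ze}, and was applied to rim tori in \cite{K} and
\cite[\S2.3]{KR2}. Twisted annulus rim surgery appears in
\cite[\S3.2]{KR1}, where its fundamental group is still obtained from
Finashin's computation. Like \cite{F}, we rely on the knot surgery
formula. We use it in the form due to Taubes \cite{T}, which needs no
cusp neighborhood; this accounts for the absence of vanishing cycles
below.

\subsection{A figure-eight torus}
Let $(u,v)$ be coordinates in $\C^2$, and let $S^1\subset\C$ be the unit
circle. Define $\Psi\colon S^1\times\R^3\to\{u\ne0\}\subset\C^2$ by
\[
\Psi(\zeta;x,y,z)=(u,v),\qquad u=\zeta e^{y},\qquad uv=2x+i(2xy+z).
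\]
This is a diffeomorphism: $u$ determines $\zeta$ and $y$, and then $uv$
determines $x$ and $z$. Let $C\subset\R^3$ be the unit circle in the
plane $z=0$, and let $B\subset\R^3$ be the closed ball of radius $2$
about the origin. Put
\[
T=\Psi(S^1\times C),\qquad U=\Psi(S^1\times B),\qquad
D=\{v=0,\ |u|\le e^{-1}\}.
\]
The torus $T$ is parametrized by
\begin{equation}\label{param}
u=e^{i\theta+\sin s},\qquad uv=\gamma(s)=2\cos s+i\sin2s .
\end{equation}
The curve $\gamma$ is a figure eight which meets the real axis only at
$0$ and $\pm2$. Its right lobe goes counterclockwise around $1$, and its
left lobe goes clockwise around $-1$. The disc $D$ meets $T$ exactly
along $\partial D$, since
\begin{equation}\label{disc}
D\sm\{0\}=\Psi\bigl(S^1\times\{(0,y,0):y\le-1\}\bigr).
\end{equation}

\begin{prop}\label{period}
Let $d\ge2$, and let $f(u,v)$ be a polynomial which is sufficiently close
to $f_0=1-u^2v^2$ on $T\cup D$. Then $f$ has no zeros on $T\cup D$, there
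is a smooth function $w$ on $T$ with $w^d=f$, and
\[
\int_T\frac{du\wedge dv}{w^{d-1}}\ne0 .
\]
\end{prop}

\subsection{A surgery with one twist}
Let $X$ be a closed connected oriented $4$-manifold in which a
neighborhood of $U\cup D$ is embedded, for example $X=\CP2\supset\C^2$.
Let $F\subset X$ be a closed oriented surface disjoint from $T\cup D$.

Denote by $\rho_\zeta$ the rotation of $\R^3$ about the $z$-axis through
the angle $\arg\zeta$, and reparametrize $U$ by
\[
\Phi\colon S^1\times B\to U,\qquad
\Phi(\zeta,a)=\Psi(\zeta,\rho_\zeta a).
\]
Let $N\subset\Int B$ be the closed $\delta$-neighborhood of $C$. It is
invariant under the rotations, so
$\nu=\Phi(S^1\times N)=\Psi(S^1\times N)$ is a tubular neighborhood of
$T$. We take $\delta$ so small that $\nu$ misses $F$. On $\partial N$ we
have a meridian $m$ and the longitude
$\ell\colon\zeta\mapsto\rho_\zeta a_0$, where $a_0=(0,-1-\delta,0)$.

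Given a knot $K\subset S^3$ with exterior $E_K$, identify $\partial E_K$
with $\partial N$ so that the meridian of $K$ becomes $\ell$ and its
null-homologous longitude becomes $m$. Put
\[
X_K=(X\sm\Int\nu)\cup_\Phi(S^1\times E_K).
\]
This manifold still contains $F$.

\begin{prop}\label{surgery}
There is a diffeomorphism $X_K\to X$ which is the identity outside $U$.
It takes $F$ to a surface $F_K\subset X$ with $[F_K]=[F]$ and
$\pi_1(X\sm F_K)\cong\pi_1(X\sm F)$.
\end{prop}

\begin{prop}\label{cover}
Suppose in addition that $F$ is connected and that
$\pi_1(X\sm F)\cong\Z/d$ is generated by a meridian. Let $p\colon Y\to X$
be the $d$-fold cyclic covering branched along $F$. Suppose that $Y$ is a
K\"ahler surface with $b_2^+(Y)>1$, and that $p^{-1}(T)$ consists of $d$
tori with non-zero classes in $H_2(Y)$. Then there is an infinite
sequence of knots $K$ for which the $d$-fold coverings of $X$ branched
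along $F_K$ have pairwise different Seiberg--Witten invariants and are
pairwise non-diffeomorphic. The pairs $(X,F_K)$ are then pairwise
non-diffeomorphic too.
\end{prop}

These three propositions are proved in Sections 2, 3 and 4.

\subsection{Proof of Theorem \ref{plane}}
Since $\deg f_0=4\le d$, there is a polynomial $f$ of degree $d$ which
defines a non-singular curve $F\subset\CP2$ and is as close to $f_0$ as
Proposition \ref{period} requires. This curve misses $T\cup D$. It has
genus $\frac12(d-1)(d-2)$, and $\pi_1(\CP2\sm F)\cong\Z/d$ is generated by
a meridian \cite{Za}. By Proposition \ref{surgery}, every $F_K$ has the
required class, genus and group.

The branched covering $Y$ is the non-singular surface of degree $d$ in
$\CP3$ with affine equation $w^d=f(u,v)$. Up to a constant factor, the
form
\[
\Omega=\frac{du\wedge dv}{w^{d-1}}
\]
is the Poincar\'e residue of $du\wedge dv\wedge dw/(w^d-f)$. This
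$3$-form has order $d-4\ge0$ along the plane at infinity, so $\Omega$ is
holomorphic on all of $Y$. In particular $\Omega$ is closed, and
$b_2^+(Y)=2p_g(Y)+1\ge3$.

By Proposition \ref{period}, $p^{-1}(T)$ consists of $d$ tori, the graphs
of the $d$-th roots of $f|_T$, and $\Omega$ has a non-zero integral over
each of them. So their homology classes are non-zero, and Proposition
\ref{cover} applies.
\qed

\begin{rem}
By \cite[Theorem 1.2]{KR1}, a knot surgery which preserves a finite cyclic
complement group preserves the pair up to homeomorphism. So for $d=4$ our
coverings are homeomorphic to a K3 surface.
\end{rem}

\subsection{Curves in other surfaces}
In Section 5 we use the same torus to recover the more general theorem of
\cite{F}. An $X_9$-singularity is an ordinary quadruple point.

\begin{thm}\label{general}
Let $F$ be a non-singular connected curve in a simply connected compact
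complex surface $X$. Suppose that $F$ degenerates in $X$ to an irreducible
curve $F_0$ which has an $X_9$-singularity, and that $\pi_1(X\sm F_0)$ is
abelian. Then $X$ contains infinitely many smooth surfaces $F'$,
homeomorphic and homologous to $F$, with
$\pi_1(X\sm F')\cong\pi_1(X\sm F)$, such that no two pairs $(X,F')$ are
diffeomorphic.
\end{thm}

\section{The period of the torus}

\begin{proof}[Proof of Proposition \ref{period}]
First let $f=f_0$, and put $t=uv$. Then $f_0=1-t^2$ equals $1$ on $D$, and
it has no zeros on $T$ because $\gamma$ avoids $\pm1$. The winding numbers
of $\gamma$ about $1$ and $-1$ add up to zero, so $(1-t^2)^{1/d}$ has a
single-valued branch $w_0$ along $\gamma$. We choose the one which equals
$1$ at $s=-\pi/2$, where the right lobe begins.

By \eqref{param}, on $T$ we have
$du\wedge dv=\frac{du}{u}\wedge dt=i\,d\theta\wedge dt$. Hence
\[
\int_T\frac{du\wedge dv}{w_0^{d-1}}
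=2\pi i\int_\gamma(1-t^2)^{\frac1d-1}\,dt .
\]
This is the classical figure-eight contour for a beta integral. The
exponent is greater than $-1$, so we may shrink $\gamma$ onto the real
path $0\to1\to-1\to0$. The integrand is positive on the first leg. It is
multiplied by $\xi=e^{2\pi i/d}$ at the turn around $1$, and by $\xi^{-1}$
at the turn around $-1$. Therefore
\[
\int_\gamma(1-t^2)^{\frac1d-1}\,dt
=(1-\xi)\int_{-1}^{1}(1-t^2)^{\frac1d-1}\,dt\ne0 .
\]

If $f/f_0$ is close to $1$ on $T\cup D$, then $f$ has no zeros there, and
we put $w=w_0\,(f/f_0)^{1/d}$, using the principal root. This function is
uniformly close to $w_0$, so the integral remains non-zero.
\end{proof}

\section{The ambient manifold and the fundamental group}

\begin{proof}[Proof of Proposition \ref{surgery}]
In $S^3=\R^3\cup\{\infty\}$, the complement of $\Int N$ is a solid torus
with meridian $\ell$. Gluing it to $E_K$ fills in the meridian of $K$, and
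so gives $S^3$. Thus $B_K=(B\sm\Int N)\cup E_K$ is the complement of a
smooth ball in a $3$-sphere. By the disc theorem there is a diffeomorphism
$B_K\to B$ which is the identity near $\partial B$. In the coordinates
$\Phi$, the surgery replaces $U=S^1\times B$ by $S^1\times B_K$, so we
obtain the diffeomorphism $X_K\to X$. The surfaces $F_K$ and $F$ agree
outside $U$ and $H_2(U)=0$, so $[F_K]=[F]$.

Put $W=X\sm(F\cup\Int\nu)$. Both $X\sm F$ and $X_K\sm F$ have the form
$W\cup_{\partial\nu}Z$, with $Z=S^1\times N$ and $Z=S^1\times E_K$
respectively. By Van Kampen's theorem, their groups are the pushouts of
\[
\pi_1(W)\longleftarrow\pi_1(\partial\nu)\longrightarrow\pi_1(Z).
\]
In the coordinates $\Phi$, the group $\pi_1(\partial\nu)\cong\Z^3$ has the
basis $\sigma,\ell,m$, where $\sigma$ is the factor $S^1$. By
\eqref{disc}, $D\sm\Int\nu$ is a disc in $W$ bounded by the loop
\[
\zeta\mapsto\Psi(\zeta,a_0)=\Phi(\zeta,\rho_\zeta^{-1}a_0),
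\]
which represents $\sigma\ell^{-1}$. So the pushout does not change if we
impose the relation $\sigma=\ell$ on $\pi_1(Z)$.

For either $Z$, the element $\sigma$ is central in $\pi_1(Z)$, and
$\pi_1(Z)$ is generated by $\sigma$ and the conjugates of $\ell$. The
relation therefore makes the group cyclic, equal to
$H_1(Z)/(\sigma-\ell)=\Z$. In both cases the map from
$\pi_1(\partial\nu)$ to this quotient is $\sigma,\ell\mapsto1$,
$m\mapsto0$. Hence the two pushouts coincide.
\end{proof}

\section{The surgery in the $d$-fold covering}

Let $Y$ be a closed oriented $4$-manifold with $H_1(Y)=0$ and
$b_2^+(Y)>1$. We regard its Seiberg--Witten invariant $SW_Y$ as an
element, defined up to sign, of the Laurent polynomial ring
$\Z[H_2(Y)]$. We use two results about it.

\begin{enumerate}
\item[(A)] If $Y$ is a K\"ahler surface, then $SW_Y\ne0$ \cite{W}.
\item[(B)] Let $T'\subset Y$ be a torus with trivial normal bundle and
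$[T']\ne0$. Form $Y'$ by replacing a tubular neighborhood of $T'$ with
$S^1\times E_K$, the longitude of $K$ being glued to the meridian of
$T'$. Then
\[
SW_{Y'}=\pm\,SW_Y\cdot\Delta_K(\tau^2),\qquad\tau=\exp[T'],
\]
where $\Delta_K$ is the symmetrized Alexander polynomial.
\end{enumerate}

In (B) the homology groups of $Y'$ and $Y$ are identified by the map which
collapses $E_K$ to a solid torus and is the identity away from the
surgery. The formula is due to Fintushel and Stern \cite{FS1}. In the
generality stated, it is given by Taubes' product theorem
\cite[Theorem 1.1]{T} together with \cite{MT}; see also \cite{FS3}.

\begin{proof}[Proof of Proposition \ref{cover}]
The manifold $Y$ is simply connected, since $Y\sm p^{-1}(F)$ is the
universal covering of $X\sm F$. Let $T_1,\dots,T_d$ be the components of
$p^{-1}(T)$. The set $p^{-1}(\nu)$ consists of $d$ copies of $\nu$.
Replacing each of them with $S^1\times E_K$ gives a connected cyclic
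$d$-fold covering $Y(K)\to X_K$ branched along $F$. By Proposition
\ref{surgery}, it is the unique such covering of $X$ branched along $F_K$.

A surgery on one of the $T_j$ preserves the homology, the intersection
form and the classes of the other tori. So we can apply (B) $d$ times.
Take for $K$ the twist knot $K_n$ with
$\Delta_{K_n}(\tau^2)=1+n(\tau-\tau^{-1})^2$. Then
\[
\pm SW_{Y(K_n)}
=SW_Y\prod_{j=1}^d\bigl(1+n(\tau_j-\tau_j^{-1})^2\bigr),
\qquad\tau_j=\exp[T_j].
\]
The right side is a polynomial in $n$ in which the coefficient of $n^d$ is
$SW_Y\prod_j(\tau_j-\tau_j^{-1})^2$. This is non-zero by (A), because
$[T_j]\ne0$ and $\Z[H_2(Y)]$ has no zero divisors. Hence the largest
absolute value of a Seiberg--Witten invariant of $Y(K_n)$ tends to
infinity with $n$.

This number is an invariant of the oriented diffeomorphism type. Pass to a
subsequence on which it strictly increases. A connected manifold has at
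most two orientations, so along a further subsequence the $Y(K_n)$ are
pairwise non-diffeomorphic. Finally, diffeomorphic pairs $(X,F_K)$ have
diffeomorphic branched coverings.
\end{proof}

\section{The case of an $X_9$-degeneration}

The non-singular members of the degenerating family are ambient isotopic,
so we may take $F$ as close to $F_0$ as we like. Choose disjoint Milnor
balls around the singular points of $F_0$. Let $V$ be the ball at the
given $X_9$-point, and let $X^\circ$ be the complement of the interiors of
all the balls. We use the following standard facts about the smoothing of
curve singularities (cf.\ \cite{M}).

\begin{enumerate}
\item[(a)] The surfaces $F\cap X^\circ$ and $F_0\cap X^\circ$ are isotopic
in $X^\circ$, and $X^\circ\sm F_0$ is a deformation retract of $X\sm F_0$.
\item[(b)] In each Milnor ball $V'$, the surface $F\cap V'$ is a connected
Seifert surface of the link, pushed into the ball. In particular,
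$\pi_1(\partial V'\sm F)\to\pi_1(V'\sm F)$ is onto.
\item[(c)] Let $q(u,v)$ be any quartic form without multiple factors, and
let $V_R\subset\C^2$ be the ball of a sufficiently large radius $R$ about
the origin. Then $(V,F\cap V)\cong(V_R,\{q=1\}\cap V_R)$.
\end{enumerate}

For (c), recall that an $X_9$-singularity is given by such a form in
suitable coordinates, that these forms make up a connected family, and
that all smoothings of a plane curve singularity are isotopic. A dilation
takes the smoothing $q=\varepsilon$ to $q=1$.

\begin{proof}[Proof of Theorem \ref{general}]
A simply connected compact complex surface is K\"ahler
\cite[IV.3]{BHPV}. So $[F]\ne0$; let $d$ be its divisibility. Put
$X'=X\sm\Int V$. By (a), (b) and Van Kampen's theorem, $\pi_1(X'\sm F)$ and
$\pi_1(X\sm F)$ are quotients of $\pi_1(X\sm F_0)$, so they are abelian.
The surface $F\cap X'$ is connected, because $F_0$ is irreducible. Both
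$X'$ and $X$ are simply connected, and $H_2(X')=H_2(X)$. Hence each of the
two groups is the cokernel of the map $H_2(X)\to\Z$ given by intersection
with $F$. That is, each is $\Z/d$, generated by a meridian.

If $d=1$ we appeal, as does \cite{F}, to the rim surgery theorem of
\cite{FS2}. It gives the required family for any symplectic surface of
positive genus and non-negative square, with simply connected complement,
in a simply connected symplectic $4$-manifold. Here the genus is at least
$3$ by (c), and $F\cdot F=F\cdot F_0\ge0$.

Let $d\ge2$. Choose $q$ so close to $u^2v^2$ that Proposition \ref{period}
applies to $f=1-q$, and choose $R$ so large that $U\cup D\subset\Int V_R$.
By (c) this places $U\cup D$ in $V$, with $T\cup D$ disjoint from $F$. It
remains to check the hypotheses of Proposition \ref{cover} for the
branched covering $p\colon Y\to X$.

The manifold $\widetilde V=p^{-1}(V)$ is the part of the non-singular
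affine surface $w^d=f(u,v)$ lying over $V_R$, and $\Omega$ is a
holomorphic form on it. By Proposition \ref{period}, $T$ lifts to $d$ tori
$T_j$ whose classes in $H_2(\widetilde V)$ are non-zero. The manifold
$p^{-1}(X')$ is simply connected, since $p^{-1}(X'\sm F)$ is the universal
covering of $X'\sm F$. Thus
$H_3(Y,\widetilde V)\cong H^1(p^{-1}(X'))=0$, and the classes $[T_j]$
remain non-zero in $H_2(Y)$.

The complex surface $Y$ is simply connected too, hence K\"ahler. The
pull-back of a K\"ahler class of $X$ has positive square, and it vanishes
on $[T_1]$ because $T$ lies in a ball. If $b_2^+(Y)$ were $1$, the
orthogonal complement of this class would be negative definite. This is
impossible, since $[T_1]\ne0$ and $T_1\cdot T_1=0$. So $b_2^+(Y)>1$, and
Propositions \ref{surgery} and \ref{cover} finish the proof.
\end{proof}

\end{document}
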